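\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Cat}{\mathrm{C}}
\newcommand{\cham}{\mathfrak{X}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short construction of pure partition functions]
{A short construction of the pure partition functions of multiple SLEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

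\begin{abstract}
The pure partition functions of multiple Schramm--Loewner evolutions solve a
system of second order partial differential equations with recursive boundary
conditions. Kyt\"ol\"a and Peltola constructed them for irrational
$\kappa\in(0,8)$ from Coulomb gas integrals and a quantum group. We give a short
self-contained construction for every $\kappa\in(0,8)$. The functions are
obtained by restricting solutions of the Knizhnik--Zamolodchikov equations to a
diagonal, and the boundary conditions can be met because of Liouville's theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Schramm--Loewner evolutions ($\SLE_\kappa$) were introduced in \cite{Sch00} to
describe scaling limits of interfaces in critical planar lattice models. When the
boundary condition of a model changes at $2N$ points, there are $N$ interfaces,
and their joint law is encoded in a function of the $2N$ points, called a
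partition function \cite{BBK05,Dub07}. Bauer, Bernard and Kyt\"ol\"a \cite{BBK05}
proposed that each planar way of joining the points has its own ``pure''
partition function. The existence of these functions is the main theorem of
Kyt\"ol\"a and Peltola \cite{KP16}. This article gives an elementary proof of that
theorem.

\subsection*{Multiple $\SLE$ pure partition functions}

Fix $\kappa\in(0,8)$, and put $h=\frac{6-\kappa}{2\kappa}$ and
$\partial_i=\partial/\partial x_i$. We consider smooth functions $\sZ$ on the
chamber $\cham_{2N}=\{x\in\bR^{2N}\mid x_1<\dots<x_{2N}\}$ that satisfy the
equations
\begin{equation}\label{eq:PDE}
\Big[\frac{\kappa}{2}\,\partial_i^2+\sum_{k\ne i}
\Big(\frac{2}{x_k-x_i}\,\partial_k-\frac{2h}{(x_k-x_i)^2}\Big)\Big]\sZ=0,
\qquad i=1,\dots,2N,
\end{equation}
and the covariance rule
\begin{equation}\label{eq:COV}
\sZ(x_1,\dots,x_{2N})=\prod_{i=1}^{2N}\mu'(x_i)^h\times
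\sZ(\mu(x_1),\dots,\mu(x_{2N}))
\end{equation}
for all M\"obius self-maps $\mu$ of the upper half-plane with
$\mu(x_1)<\dots<\mu(x_{2N})$.

A link pattern is a partition of $\{1,\dots,2N\}$ into $N$ non-crossing pairs,
called links. The set $\LP_N$ of these has $\Cat_N=\frac1{N+1}\binom{2N}{N}$
elements. We put $\LP_0=\{\emptyset\}$, $\LP=\bigsqcup_{N\ge0}\LP_N$, and
$|\alpha|=N$ for $\alpha\in\LP_N$. Every non-empty link pattern $\alpha$ has a
link of the form $\{j,j+1\}$. Deleting it and renumbering the other points gives
a pattern $\alpha/j$. For each $j$, the map $\alpha\mapsto\alpha/j$ is a
bijection from $\{\alpha\in\LP_N\mid\{j,j+1\}\in\alpha\}$ onto $\LP_{N-1}$.

Write $\hat x=(x_1,\dots,x_{j-1},x_{j+2},\dots,x_{2N})$, and set $x_0=-\infty$
and $x_{2N+1}=+\infty$. The boundary conditions for the pure partition functions
are that, for all $1\le j<2N$ and $\xi\in(x_{j-1},x_{j+2})$,
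\begin{equation}\label{eq:ASY}
\lim_{x_j,x_{j+1}\to\xi}(x_{j+1}-x_j)^{2h}\,\sZ_\alpha(x)=
\begin{cases}
\sZ_{\alpha/j}(\hat x)&\text{if }\{j,j+1\}\in\alpha,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{thm*}[Theorem~\ref{thm:main}]
For every $\kappa\in(0,8)$ there are smooth functions
$\sZ_\alpha\colon\cham_{2|\alpha|}\to\bR$, $\alpha\in\LP$, with
$\sZ_\emptyset=1$, that satisfy \eqref{eq:PDE}--\eqref{eq:ASY}. For each $N$, the
functions $(\sZ_\alpha)_{\alpha\in\LP_N}$ are linearly independent, so they span
a space of solutions of \eqref{eq:PDE}--\eqref{eq:COV} of dimension $\Cat_N$.
\end{thm*}

For irrational $\kappa$ this is the main theorem of \cite{KP16}. Rational values
need no separate treatment in our proof.

We work with the Knizhnik--Zamolodchikov (KZ) equations \cite{KZ84}, a first
order system for a function $\Psi(x;y)$ that is polynomial in auxiliary variables
$y_1,\dots,y_{2N}$. The proof has three steps.
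\begin{enumerate}
\item The KZ system is flat, so it has at least $\Cat_N$ independent solutions.
For each of them, $\Psi(x;x)$ solves \eqref{eq:PDE}--\eqref{eq:COV}.
\item A KZ solution whose collision limits all vanish extends, in one variable,
to an entire function that tends to zero at infinity. Hence it is zero.
\item By counting dimensions, the $\Cat_N$ iterated collision limits of a KZ
solution can therefore be prescribed freely. This gives \eqref{eq:ASY}.
\end{enumerate}
The only facts used without proof are textbook ones: the basic theory of linear
ordinary differential equations, the Frobenius integrability theorem, and
Liouville's theorem.

\subsection*{Relation to other work}

The proof in \cite{KP16} solves a recursion in tensor products of representations
of $U_q(\mathfrak{sl}_2)$. It then converts the solution into functions by the
theory of Coulomb gas integrals developed in the companion article \cite{KP20}.
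Flores and Kleban \cite{FK15} show, by a boundary analysis of \eqref{eq:PDE} that
occupies two articles, that a solution of power-law growth is determined by its
iterated collision limits. In a third article they produce enough solutions from
Coulomb gas integrals and the meander matrix, with a limiting argument at
exceptional $\kappa$. Probabilistic constructions use the Brownian loop measure
for $\kappa\le4$ \cite{PW19}, hypergeometric $\SLE$ for $\kappa\le6$ \cite{Wu20},
and conformal welding for $\kappa\in(4,8)$ \cite{AHSY23}. The article
\cite{FLPW24} treats all $\kappa\in(0,8)$ using both $\SLE$ and Coulomb gas
integrals. These constructions yield more than the theorem above, namely integral
formulas or positivity. We obtain neither, and we do not consider the further
results of \cite{KP16} on boundary visits and local multiple $\SLE$s.

Several ingredients of our proof are known. That setting $y=x$ turns KZ solutions
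into solutions of \eqref{eq:PDE} is due to Furlan, Ganchev, Paunov and Petkova
\cite{FGPP93}; see also \cite{GP92}. We verify it directly. The iterated limits,
and the idea of taking their dual basis, are due to Flores and Kleban
\cite{FK15}, and appear in algebraic form in \cite{KP16}. Our
Proposition~\ref{prop:vanishing} takes the place of the main result of
\cite[part~II]{FK15} and of \cite[Corollary~2.5]{KP16}. Its proof is in the
spirit of the relation between KZ monodromy and polynomial solutions in the
theory of Dunkl operators \cite{DJO94}.

The closest recent work is that of Chen, Huang and Wu \cite{CHW26}, which builds
on \cite{HW26}. They rewrite \eqref{eq:PDE} as a first order system of KZ type and
of rank $2^{2N}$, and deduce that the solution space of
\eqref{eq:PDE}--\eqref{eq:COV} has dimension $\Cat_N$. To pass from such a
dimension count to \eqref{eq:ASY}, one still needs the existence and injectivity
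of the collision limits, as supplied by \cite[parts~I and~II]{FK15}. What is new
here, as far as we know, is to impose the boundary conditions on the KZ solutions
themselves. There both questions concern an ordinary differential equation in one
variable.

\subsection*{Organization of the article}

Section~\ref{sec:method} introduces the KZ system, its collision limits, and the
restriction to the diagonal. Section~\ref{sec:solution} solves the KZ version of
the boundary conditions. Section~\ref{sec:partition} deduces the theorem and
identifies our functions with those of \cite{KP16}.

\section{The Knizhnik--Zamolodchikov method}\label{sec:method}

Throughout, we write
\[
a=\frac4\kappa>\frac12,\qquad\text{so that}\qquad h=\frac{3a}{4}-\frac12 .
\]

\subsection{A space of polynomials}

To a partition of $\{1,\dots,2N\}$ into pairs, crossing or not, attach the
\emph{pair product} $\prod(y_k-y_i)$, taken over its pairs $i<k$. Let $V_N$ be the
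complex span of the pair products, with $V_0=\bC$. Its elements are affine in each
variable. Give $V_N$ the Hermitian product for which the monomials are
orthonormal. The exchange $\sigma_{ik}$ of $y_i$ and $y_k$ is then a self-adjoint
involution of $V_N$. Put
\[
e_{ik}=1-\sigma_{ik},\qquad \Omega_{ik}=\sigma_{ik}-\tfrac12,\qquad
D_i=\partial/\partial y_i .
\]
We will use twice that a polynomial $p$ of degree at most two satisfies
\begin{equation}\label{eq:quadratic}
\frac{p(z)-p(w)}{z-w}=\frac{p'(z)+p'(w)}{2}.
\end{equation}

\begin{lem}\label{lem:algebra}
We have $\dim V_N\ge\Cat_N$, and the following hold for $v\in V_N$.
\begin{description}
\item[(a)] If $\sigma_{ik}v=-v$, then $v=(y_k-y_i)\,w$, where $w\in V_{N-1}$ is a
polynomial in the other variables. Moreover, $(\Omega_{il}+\Omega_{kl})v=0$ for
all $l\ne i,k$.
\item[(b)] For each $i$, we have $\sum_{k\ne i}e_{ik}v=(N+1)v$, or equivalently
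$\sum_{k\ne i}\Omega_{ik}v=-\frac32v$.
\item[(c)] If $\deg p\le2$, then $\sum_ip(y_i)D_iv=\frac12\sum_ip'(y_i)\,v$. In
particular, $\sum_iD_iv=0$.
\end{description}
\end{lem}

\begin{proof}
In the lexicographic order, the leading monomial of the pair product of a link
pattern is the product of the $y_i$ over the left endpoints $i$ of its links. The
left endpoints determine the pattern, so these $\Cat_N$ products are linearly
independent.

(a) The operator $e_{ik}$ doubles a pair product in which $i$ is paired with $k$.
On the other pair products it acts by
$e_{ik}\big[(y_i-y_l)(y_k-y_m)\big]=(y_k-y_i)(y_m-y_l)$. Hence
$v=\frac12e_{ik}v$ has the stated form. Viewing $w$ as an affine function of
$y_l$, we get
\[
(\sigma_{il}+\sigma_{kl})v=(y_k-y_l)\,w(y_i)+(y_l-y_i)\,w(y_k)
=(y_k-y_i)\,w(y_l)=v .
\]

(b) We may assume that $v$ is a pair product. The partner of $i$ contributes
$2v$ to the first sum. By (a), each of the $N-1$ other pairs $\{k,l\}$ contributes
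$(e_{ik}+e_{il})v=v$.

(c) Apply \eqref{eq:quadratic} to each factor of a pair product.
\end{proof}

\subsection{The KZ system}

Let $\sS_N$ be the space of smooth functions $\Psi\colon\cham_{2N}\to V_N$ such
that
\begin{equation}\label{eq:KZ}
\partial_i\Psi=H_i\Psi,\qquad H_i=a\sum_{k\ne i}\frac{\Omega_{ik}}{x_i-x_k},
\qquad i=1,\dots,2N,
\end{equation}
and let $\sS_0=\bC$. We write $\Psi(x;y)$ for the value of the polynomial
$\Psi(x)$ at $y$. With
\[
\Delta=\prod_{i<k}(x_k-x_i)\qquad\text{and}\qquad\Phi=\Delta^{-a/2}\,\Psi,
\]
the system \eqref{eq:KZ} is equivalent to
\begin{equation}\label{eq:KZPhi}
\partial_i\Phi=a\sum_{k\ne i}\frac{e_{ik}}{x_k-x_i}\,\Phi,\qquad i=1,\dots,2N .
\end{equation}

\begin{lem}\label{lem:dimension}
We have $\dim\sS_N=\dim V_N\ge\Cat_N$.
\end{lem}

\begin{proof}
We recall the standard proof that \eqref{eq:KZ} is flat. Write $x_{ik}=x_i-x_k$.
For $i\ne k$ we have $\partial_kH_i=a\,\Omega_{ik}/x_{ik}^2=\partial_iH_k$.
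Disjoint transpositions commute, and for distinct $i,k,l$ we have
$[\sigma_{ik},\sigma_{kl}]=[\sigma_{il},\sigma_{ik}]=[\sigma_{kl},\sigma_{il}]$.
Therefore
\[
[H_i,H_k]=a^2\sum_{l\ne i,k}\Big(\frac1{x_{ik}x_{kl}}-\frac1{x_{il}x_{ik}}
-\frac1{x_{il}x_{kl}}\Big)[\sigma_{ik},\sigma_{kl}]=0,
\]
because $x_{il}=x_{ik}+x_{kl}$. The chamber is convex, so by the Frobenius theorem
each value in $V_N$ at a base point extends to exactly one solution.
\end{proof}

\subsection{Collision limits}

All the local analysis that we need is contained in the next lemma.

\begin{lem}\label{lem:ODE}
Let $\sigma$ be a self-adjoint involution of a finite dimensional Hermitian space
$W$, with eigenspaces $W_\pm$ for the eigenvalues $\pm1$. Let $A(t)$ be an
operator on $W$ that is holomorphic near the disc $|t|\le\eps$, with
$\|A(t)\|\le M$ on this disc. Consider the solutions $F\colon(0,\eps]\to W$ of
\begin{equation}\label{eq:ODE}
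F'(t)=\Big(-\frac{a(1-\sigma)}{t}+A(t)\Big)F(t).
\end{equation}
\begin{description}
\item[(a)] The limit $F^\circ=\lim_{t\to0}t^{2a}F(t)$ exists and lies in $W_-$.
Moreover, $|t^{2a}F(t)-F^\circ|\le C\,|F(\eps)|\,t$, where $C$ depends only on
$a$, $M$ and $\eps$.
\item[(b)] For each $w\in W_+$, exactly one solution extends holomorphically to
$t=0$ with $F(0)=w$. Every solution with $F^\circ=0$ is of this form.
\end{description}
\end{lem}

\begin{proof}
(a) The function $G=t^{2a}F$ satisfies $G'=\big(a(1+\sigma)/t+A\big)G$. Since
$1+\sigma\ge0$, we have $(|G|^2)'\ge-2M|G|^2$, and so
$|G|\le K:=e^{M\eps}|G(\eps)|$ on $(0,\eps]$. The components of $G$ in $W_\pm$
satisfy $G_-'=(AG)_-$ and $(t^{-2a}G_+)'=t^{-2a}(AG)_+$. Thus $G_-$ has a limit
$F^\circ\in W_-$ at $0$. Integrating, and using $2a>1$, we get
\begin{equation}\label{eq:bounds}
|G_-(t)-F^\circ|\le MKt,\qquad
|G_+(t)|\le K\Big(\frac t\eps\Big)^{2a}+MKt^{2a}\int_t^\eps\frac{\ud s}{s^{2a}}
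\le\Big(\frac1\eps+\frac{M}{2a-1}\Big)Kt .
\end{equation}

(b) We may decrease $\eps$ so that $M\eps\le\frac12$. Write $A=\sum_mA_mt^m$,
where $\|A_m\|\le M\eps^{-m}$. A power series $\sum_mw_mt^m$ solves \eqref{eq:ODE}
if and only if $w_0\in W_+$ and
\[
\big(m+a(1-\sigma)\big)\,w_m=\sum_{l=0}^{m-1}A_{m-1-l}\,w_l\qquad
\text{for all }m\ge1 .
\]
The operator on the left has an inverse of norm at most $1/m$. So $w_0$
determines the series, and induction gives $|w_m|\le\eps^{-m}|w_0|$. This proves
the first claim.

These holomorphic solutions have $F^\circ=0$ and form a space of dimension
$\dim W_+$. For the second claim, it therefore suffices to show that
$F\mapsto G_+(\eps)\in W_+$ is injective on the solutions with $F^\circ=0$. If
$F^\circ=0$ and $G_+(\eps)=0$, then \eqref{eq:bounds} gives
$|G(\eps)|\le M\eps\,e^{M\eps}|G(\eps)|$. As $M\eps\,e^{M\eps}<1$, we get $F=0$.
\end{proof}

To study the collision of $x_j$ and $x_{j+1}$, we use the coordinates $\xi=x_j$,
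$t=x_{j+1}-x_j$ and $\hat x$. Then $\partial_t=\partial_{j+1}$ and
$\partial_\xi=\partial_j+\partial_{j+1}$. We define $\hat y$ in the same way as
$\hat x$.

\begin{prop}\label{prop:collision}
For $1\le j<2N$ there is a linear map $\ell_j\colon\sS_N\to\sS_{N-1}$ such that
\begin{equation}\label{eq:collision}
\lim_{t\to0}t^{3a/2}\,\Psi(x;y)=(y_{j+1}-y_j)\,(\ell_j\Psi)(\hat x;\hat y)
\end{equation}
in $V_N$, locally uniformly in $(\xi,\hat x)$. If $j+2\le k<2N$, then
$\ell_j\ell_k=\ell_{k-2}\ell_j$.
\end{prop}

\begin{proof}
The function $F=t^{-a/2}\Psi$ solves \eqref{eq:ODE} with
\[
\sigma=\sigma_{j,j+1},\qquad
A(t)=a\sum_{l\ne j,j+1}\frac{\Omega_{j+1,l}}{\xi+t-x_l}.
\]
By Lemma~\ref{lem:ODE}(a), $G=t^{3a/2}\Psi$ converges locally uniformly to a
function $G_0(\xi,\hat x)$ with $\sigma_{j,j+1}G_0=-G_0$. By
Lemma~\ref{lem:algebra}(a), $G_0=(y_{j+1}-y_j)\hat\Psi$, where $\hat\Psi$ takes
values in $V_{N-1}$.

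We have $\partial_\xi G=(H_j+H_{j+1})G$, and $\partial_lG=H_lG$ for $l\ne j,j+1$.
The two singular terms in $H_j+H_{j+1}$ cancel, so all these coefficients are
smooth at $t=0$. Hence the derivatives of $G$ converge locally uniformly too, and
$G_0$ solves the same equations at $t=0$. There, the terms that involve $j$ or
$j+1$ combine into multiples of $(\Omega_{jl}+\Omega_{j+1,l})G_0$, which vanish by
Lemma~\ref{lem:algebra}(a). So $\hat\Psi$ does not depend on $\xi$, and it solves
the KZ system in $\hat x$. We set $\ell_j\Psi=\hat\Psi$.

For the last claim, let $u=x_{k+1}-x_k$, fix all coordinates other than $x_{j+1}$
and $x_{k+1}$, and consider $Q(t,u)=(tu)^{3a/2}\Psi$ on a small square
$(0,\eps]^2$. The bound on $A(t)$ is uniform in $u$. Also $Q(\eps,u)$ is bounded,
since it converges as $u\to0$. By Lemma~\ref{lem:ODE}(a), $Q(t,u)$ converges as
$t\to0$ uniformly in $u$, so its two iterated limits agree. These limits are
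$(y_{j+1}-y_j)(y_{k+1}-y_k)$ times $\ell_j\ell_k\Psi$ and $\ell_{k-2}\ell_j\Psi$,
respectively.
\end{proof}

\subsection{Restriction to the diagonal}

For $\Psi\in\sS_N$, define the smooth function
\[
\sR[\Psi](x)=\Psi(x;x).
\]
For example, $\sS_1$ is spanned by $\Psi=(x_2-x_1)^{-3a/2}(y_2-y_1)$, and
$\sR[\Psi]=(x_2-x_1)^{-2h}$. The first two parts of the next theorem go back to
\cite{FGPP93,GP92}.

\begin{thm}\label{thm:restriction}
Let $N\ge1$, $\Psi\in\sS_N$ and $\sZ=\sR[\Psi]$.
\begin{description}
\item[(PDE)] $\sZ$ satisfies \eqref{eq:PDE}.
\item[(COV)] $\sZ$ satisfies \eqref{eq:COV}.
\item[(ASY)] Let $b_N=\frac{a(N+1)-1}{2a-1}=\frac{4N+4-\kappa}{8-\kappa}>0$. For
$1\le j<2N$ and $\xi\in(x_{j-1},x_{j+2})$, we have
\[
\lim_{x_j,x_{j+1}\to\xi}(x_{j+1}-x_j)^{2h}\,\sZ(x)=b_N\,\sR[\ell_j\Psi](\hat x).
\]
\end{description}
\end{thm}

\begin{proof}
Put $f(x)=\Phi(x;x)$ and $g=\Delta^{a/2}$, so that $\sZ=gf$.

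(PDE) Fix $i$, let all sums run over indices different from $i$, and put
$r_k=1/(x_k-x_i)$. Since $\Phi$ is affine in $y_i$ and in $y_k$, we have
\[
e_{ik}\Phi=(y_k-y_i)\,q_k,\qquad\text{where}\quad
q_k=(D_k-D_i)\Phi+(y_k-y_i)D_kD_i\Phi ,
\]
and $q_k$ depends on neither $y_i$ nor $y_k$. (It suffices to check this on $1$,
$y_i$, $y_k$ and $y_iy_k$.) Thus \eqref{eq:KZPhi} reads
\begin{equation}\label{eq:KZq}
\partial_i\Phi=a\sum_kr_k\,(y_k-y_i)\,q_k .
\end{equation}
Applying $D_i$ to the identity $\sum_k(y_k-y_i)q_k=(N+1)\Phi$ of
Lemma~\ref{lem:algebra}(b) gives $\sum_kq_k=-(N+1)D_i\Phi$. By the chain rule and
\eqref{eq:KZq},
\begin{equation}\label{eq:gradient}
\partial_if=\big(D_i\Phi+\partial_i\Phi\big)\big|_{y=x}=c\,D_i\Phi\big|_{y=x},
\qquad\text{where }c=1-a(N+1).
\end{equation}
This holds for every index $i$. We have $D_i^2\Phi=0$, and hence
$\sum_kD_kD_i\Phi=0$ by Lemma~\ref{lem:algebra}(c). Differentiating
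\eqref{eq:gradient} and using \eqref{eq:KZq}, we obtain
\begin{equation}\label{eq:fPDE}
\partial_i^2f=c\,D_i\partial_i\Phi\big|_{y=x}=-ac\sum_kr_k\,q_k\big|_{y=x}
=-a\sum_kr_k\,(\partial_k-\partial_i)f .
\end{equation}

The operator in \eqref{eq:PDE} is $\kappa/2$ times
$\sD=\partial_i^2+a\sum_k(r_k\partial_k-hr_k^2)$. From
$\partial_ig=-\frac a2\,g\sum_kr_k$ and $(r_k-r_l)/(x_k-x_l)=-r_kr_l$ we get
\[
\frac{\sD g}{g}=\frac{a^2}4\Big(\sum_kr_k\Big)^2-\frac a2\sum_kr_k^2
+\frac{a^2}2\Big(\sum_kr_k^2-\sum_{k<l}r_kr_l\Big)-ah\sum_kr_k^2=0 .
\]
Hence $\sD(gf)=g\,\big(\partial_i^2f+a\sum_kr_k(\partial_k-\partial_i)f\big)$,
which is zero by \eqref{eq:fPDE}.

(COV) Let $p$ be a real polynomial of degree at most two. By \eqref{eq:KZ},
\eqref{eq:quadratic} and Lemma~\ref{lem:algebra}(b),
\[
\sum_ip(x_i)\,\partial_i\Psi=a\sum_{i<k}\frac{p'(x_i)+p'(x_k)}{2}\,\Omega_{ik}\Psi
=-\frac{3a}4\sum_ip'(x_i)\,\Psi .
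\]
Together with Lemma~\ref{lem:algebra}(c), this gives
$\sum_i\big(p(x_i)\partial_i+hp'(x_i)\big)\sZ=0$. So if $\mu_s$ is the flow of the
vector field $p$, then $\prod_i\mu_s'(x_i)^h\,\sZ(\mu_s(x_1),\dots,\mu_s(x_{2N}))$
is constant in $s$ as long as the points stay finite. A map $\mu$ as in
\eqref{eq:COV} has no pole in $[x_1,x_{2N}]$, so
\[
\mu(z)=\mu(x_1)+\mu'(x_1)\,\frac{z-x_1}{1-\lambda(z-x_1)}
\qquad\text{with }\lambda\,(x_{2N}-x_1)<1 .
\]
This is the flow of $(z-x_1)^2$ for time $\lambda$, followed by flows of $z-x_1$
and of $1$. The points stay finite throughout, which proves \eqref{eq:COV}.

(ASY) All limits below are as $t\to0$, and are locally uniform in $(\xi,\hat x)$.
The ratio $\Delta/t$ has a positive limit $\Delta_0$. By \eqref{eq:collision},
$t^{2a}\Phi\to\Delta_0^{-a/2}(y_{j+1}-y_j)\,\ell_j\Psi$. Now \eqref{eq:gradient}
with $i=j+1$ gives
\[
t^{2a}\,\partial_tf\longrightarrow c\,\Delta_0^{-a/2}\,\sR[\ell_j\Psi].
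\]
Integrate $\partial_tf$ from $t$ to a small fixed $\eps$. Since $2a>1$, we get
\[
t^{2a-1}f\longrightarrow\frac{c}{1-2a}\,\Delta_0^{-a/2}\,\sR[\ell_j\Psi].
\]
As $2h+\frac a2=2a-1$, it follows that
$t^{2h}\sZ=(\Delta/t)^{a/2}\,t^{2a-1}f\to b_N\,\sR[\ell_j\Psi]$. The convergence
is locally uniform in $x_j$ and the limit does not depend on $x_j$, so this is the
claimed joint limit.
\end{proof}

\section{KZ solution of the boundary conditions}\label{sec:solution}

Theorem~\ref{thm:restriction} reduces our problem to the following statement.

\begin{thm}\label{thm:KZpure}
There is a unique family of solutions $\Psi_\alpha\in\sS_{|\alpha|}$,
$\alpha\in\LP$, such that $\Psi_\emptyset=1$ and, for all $1\le j<2|\alpha|$,
\begin{equation}\label{eq:KZASY}
\ell_j\Psi_\alpha=
\begin{cases}
\Psi_{\alpha/j}&\text{if }\{j,j+1\}\in\alpha,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
\end{thm}

We first treat the homogeneous problem. Existence will then follow by counting
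dimensions.

\subsection{Uniqueness of solutions}

\begin{prop}\label{prop:vanishing}
Let $N\ge1$ and $\Psi\in\sS_N$. If $\ell_j\Psi=0$ for all $1\le j<2N$, then
$\Psi=0$.
\end{prop}

\begin{proof}
Fix $z_1<\dots<z_{2N-1}$, and put $z_0=-\infty$ and $z_{2N}=+\infty$. We move one
more point $s$ along the real line. The point $z_k$ carries the variable $y_k$,
and the point $s$ carries a variable $y_0$. That is, for $1\le j\le2N$ and
$s\in(z_{j-1},z_j)$, we define
\[
F_j(s)=\Phi(z_1,\dots,z_{j-1},s,z_j,\dots,z_{2N-1};\;
y_1,\dots,y_{j-1},y_0,y_j,\dots,y_{2N-1}).
\]
This is an element of $V_N$, written in the variables $y_0,\dots,y_{2N-1}$. By
\eqref{eq:KZPhi}, all the $F_j$ solve the same equation,
\begin{equation}\label{eq:Fuchs}
F'(s)=a\sum_{k=1}^{2N-1}\frac{e_{0k}}{z_k-s}\,F(s).
\end{equation}
In particular, each $F_j$ continues holomorphically to the upper and lower
half-planes. We claim that they are all restrictions of one entire function.

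Fix $1\le j<2N$. Let $\phi(\xi,t)$ be the value of $\Phi$ when the points in the
positions $j$ and $j+1$ are $\xi$ and $\xi+t$, carrying $y_0$ and $y_j$
respectively, and the other points are the $z_k$, $k\ne j$, carrying $y_k$. Then
\[
F_j(z_j-t)=\phi(z_j-t,t),\qquad F_{j+1}(z_j+t)=\sigma_{0j}\,\phi(z_j,t).
\]
As functions of $t$, both solve equations of the form \eqref{eq:ODE} with
$\sigma=\sigma_{0j}$. Since $\ell_j\Psi=0$, we have $t^{2a}\phi(\xi,t)\to0$
locally uniformly in $\xi$. By Lemma~\ref{lem:ODE}(b), $F_j$ and $F_{j+1}$ extend
holomorphically to $z_j$, and their values there are fixed by $\sigma_{0j}$.

To compare these two values, note that the singular terms of \eqref{eq:KZPhi}
cancel in $\partial_\xi=\partial_j+\partial_{j+1}$. Hence
$|\partial_\xi\phi|\le C|\phi|$ for $\xi$ near $z_j$ and all small $t$, and
Gr\"onwall's inequality gives
\[
|\phi(z_j-t,t)-\phi(z_j,t)|\le(e^{Ct}-1)\,|F_{j+1}(z_j+t)|\longrightarrow0
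\qquad\text{as }t\to0 .
\]
Thus $F_j(z_j)=\sigma_{0j}F_{j+1}(z_j)=F_{j+1}(z_j)$. By the uniqueness in
Lemma~\ref{lem:ODE}(b), $F_j=F_{j+1}$ near $z_j$, and therefore in both
half-planes. So the $F_j$ form an entire solution $F$ of \eqref{eq:Fuchs}, as
claimed.

By Lemma~\ref{lem:algebra}(b), $\sum_ke_{0k}=N+1$. Hence \eqref{eq:Fuchs} gives
\[
sF'(s)=\big(-a(N+1)+O(1/|s|)\big)F(s)\qquad\text{as }s\to\infty .
\]
For all large $\rho=|s|$, the radial derivative therefore satisfies
$\rho\,\partial_\rho|F|^2\le-a|F|^2$, and so $F(s)\to0$ as $s\to\infty$. By
Liouville's theorem, $F=0$. Since $z_1,\dots,z_{2N-1}$ were arbitrary, $\Psi=0$.
\end{proof}

\subsection{Iterated limits}

Following \cite{FK15}, we define linear functionals $L_\alpha$ on
$\sS_{|\alpha|}$ recursively. Let $L_\emptyset$ be the identity of $\sS_0=\bC$,
and let
\begin{equation}\label{eq:L}
L_\alpha=L_{\alpha/j}\circ\ell_j\qquad\text{for any $j$ with }\{j,j+1\}\in\alpha .
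\end{equation}

\begin{prop}\label{prop:basis}
The functional $L_\alpha$ does not depend on the choice of $j$. For each $N$, the
map $\Psi\mapsto(L_\alpha\Psi)_{\alpha\in\LP_N}$ is an isomorphism from $\sS_N$
onto $\bC^{\LP_N}$.
\end{prop}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. If $j<k$ are two choices
in \eqref{eq:L}, then $k\ge j+2$ and $(\alpha/k)/j=(\alpha/j)/(k-2)=:\gamma$. By
Proposition~\ref{prop:collision},
\[
L_{\alpha/k}\,\ell_k=L_\gamma\,\ell_j\ell_k=L_\gamma\,\ell_{k-2}\ell_j
=L_{\alpha/j}\,\ell_j .
\]
Suppose that $L_\alpha\Psi=0$ for all $\alpha\in\LP_N$. By \eqref{eq:L},
$L_\beta(\ell_j\Psi)=0$ for all $j$ and all $\beta\in\LP_{N-1}$. By induction,
$\ell_j\Psi=0$ for all $j$, so $\Psi=0$ by Proposition~\ref{prop:vanishing}. The
map is thus injective. It is onto because $\dim\sS_N\ge\Cat_N$ by
Lemma~\ref{lem:dimension}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:KZpure}}

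By Proposition~\ref{prop:basis}, for each $\alpha\in\LP_N$ there is a
$\Psi_\alpha\in\sS_N$ with $L_\beta\Psi_\alpha=\delta_{\alpha,\beta}$ for all
$\beta\in\LP_N$. Fix $j$. For every $\beta\in\LP_N$ that contains $\{j,j+1\}$, we
have
\[
L_{\beta/j}(\ell_j\Psi_\alpha)=L_\beta\Psi_\alpha=\delta_{\alpha,\beta}.
\]
This is also the value of $L_{\beta/j}$ on the right side of \eqref{eq:KZASY}.
Since $\beta/j$ runs through all of $\LP_{N-1}$, Proposition~\ref{prop:basis}
gives \eqref{eq:KZASY}. Uniqueness follows from Proposition~\ref{prop:vanishing}
by induction on $N$. \qed

\section{Multiple $\SLE$ partition functions}\label{sec:partition}

\subsection{Pure partition functions}

\begin{thm}\label{thm:main}
Let $\kappa\in(0,8)$. The functions
\[
\sZ_\alpha(x)=\Bigg(\prod_{m=1}^{|\alpha|}\frac{8-\kappa}{4m+4-\kappa}\Bigg)\,
\Psi_\alpha(x;x),\qquad\alpha\in\LP,
\]
are smooth and real valued, and they satisfy $\sZ_\emptyset=1$ and
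\eqref{eq:PDE}--\eqref{eq:ASY}. For each $N$, the functions
$(\sZ_\alpha)_{\alpha\in\LP_N}$ are linearly independent over $\bC$, so they span
a space of solutions of \eqref{eq:PDE}--\eqref{eq:COV} of dimension $\Cat_N$.
\end{thm}

\begin{proof}
We have $\sZ_\alpha=(b_1\cdots b_{|\alpha|})^{-1}\,\sR[\Psi_\alpha]$. Hence
\eqref{eq:PDE}--\eqref{eq:ASY} follow from Theorems~\ref{thm:restriction}
and~\ref{thm:KZpure}. Complex conjugation of coefficients preserves \eqref{eq:KZ}
and \eqref{eq:KZASY}, so $\sZ_\alpha$ is real by the uniqueness in
Theorem~\ref{thm:KZpure}.

Linear independence is proved by induction on $N$, starting from
$\sZ_\emptyset=1$. Let $N\ge1$ and $\sum_{\alpha\in\LP_N}c_\alpha\sZ_\alpha=0$.
Taking the limit \eqref{eq:ASY} gives
$\sum_{\alpha\ni\{j,j+1\}}c_\alpha\sZ_{\alpha/j}=0$ for every $j$. So $c_\alpha=0$
whenever $\alpha$ has a link $\{j,j+1\}$, and every $\alpha\in\LP_N$ has one.
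\end{proof}

\subsection{Comparison with the earlier constructions}

The two remarks below are not used in the proof. They show that our functions are
the usual ones.

\begin{rem}
Later definitions of pure partition functions, such as that of \cite{PW19},
include a power-law bound. It is easily checked here. The KZ system reads
$\ud\Psi=a\sum_{i<k}\Omega_{ik}\Psi\;\ud\log(x_k-x_i)$, with
$\|\Omega_{ik}\|\le\frac32$. Each logarithm is monotone along the segment from
$(1,2,\dots,2N)$ to $x$. With $m_{ik}=\max\{x_k-x_i,\,(x_k-x_i)^{-1}\}$,
Gr\"onwall's inequality gives $|\Psi(x)|\le C\prod_{i<k}m_{ik}^{3a/2}$. Every pair
product is at most $\prod_{i<k}m_{ik}$ at $y=x$. Therefore
\[
|\sZ_\alpha(x)|\le C_\alpha\prod_{i<k}m_{ik}^{1+6/\kappa}.
\]
\end{rem}

\begin{rem}
By \cite[Corollary~1.4]{CHW26}, for $\kappa\in(0,8)$ the $C^2$ solutions of
\eqref{eq:PDE} on $\cham_{2N}$ that are translation invariant and homogeneous of
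degree $-2Nh$ form a space of dimension $\Cat_N$. Given this result, our functions
span all solutions of \eqref{eq:PDE}--\eqref{eq:COV}. Now let $(\sZ'_\alpha)$ be
any family that satisfies \eqref{eq:PDE}--\eqref{eq:ASY} and $\sZ'_\emptyset=1$.
If it agrees with ours on $\LP_{N-1}$, then for $\alpha\in\LP_N$ the difference
$\sZ'_\alpha-\sZ_\alpha$ is a linear combination of the $\sZ_\beta$ whose limits
\eqref{eq:ASY} all vanish. It is zero by the last paragraph of the proof of
Theorem~\ref{thm:main}. By induction, the two families coincide. In particular,
for irrational $\kappa$ our functions are exactly those of
\cite[Theorem~4.1]{KP16}.
\end{rem}

\end{document}
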